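\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem 1.100A/B}
\newtheorem*{approx*}{Approximation Theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cross-sections of lines and other algebraic curves]{Prescribing cross-sections of lines and other algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quasipositive slice knot, together with a single unknot, is a cross-section of an unknotted holomorphic disk, and that this disk can be cut from a polynomially embedded line in $\cc^2$. This sharpens a theorem of Hayden to the least possible number of components. We prove an analogous result for every smooth irreducible algebraic curve, and we find all pairs of Seifert genera that occur for knots in Problem 1.100(A) of Kirby's list.
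\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma\subset\cc^2$ be a smooth algebraic curve. When $\Sigma$ is transverse to the sphere $S^3_r$ of radius $r$ about the origin, we write $\Sigma_r=\Sigma\cap B^4_r$ and call the link $L_r=\partial\Sigma_r$ a \textbf{cross-section} of $\Sigma$. A link is a cross-section of some curve exactly when it is quasipositive \cite{rudolph:alg,bo}. It is less clear how two cross-sections of one curve constrain each other. Kirby's list contains two test questions, in which $g$ is the Seifert genus.

\begin{problem*}[\cite{kirby}]
Suppose that $r<R$.
\begin{enumerate}[label=\bf(\Alph*)]
\item Must $g(L_r)\le g(L_R)$?
\item Must $L_r$ be an unlink whenever $L_R$ is one?
\end{enumerate}
\end{problem*}

Hayden \cite{hayden} answered both in the negative. His main theorem says that each quasipositive slice knot $K$ is a component of a cross-section of an unknotted holomorphic disk. His cross-section has an extra component for every ribbon singularity of a braided disk bounded by $K$, and his curve is controlled only inside the larger ball. We know of no later improvement. We show that one extra component is enough, and that the entire curve can be unknotted. A link is called \textbf{slice} here if its components bound disjoint smooth disks in $B^4$.

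\begin{thmx}\label{thm:line}
For every quasipositive slice knot $K$ there are a smooth algebraic curve $\Sigma$ and radii $r<R$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $L_r$ has exactly two components, namely $K$ and an unknot;
\item $\Sigma_R$ is an unknotted disk;
\item $\Sigma$ is the image of a complex line under a polynomial automorphism of $\cc^2$.
\end{enumerate}
More generally, $K$ and the unknot may be replaced by any two nonempty quasipositive slice links, whose union is then $L_r$.
\end{thmx}

This is optimal in two respects. By Gordon's theorem on ribbon concordance \cite{gordon}, a nontrivial knot cannot be a whole cross-section of an unknotted holomorphic disk. And if $\Sigma_R$ is a disk, then $\Sigma_r$ is a union of disks by the maximum principle, so every sublink of $L_r$ is slice and, by \cite{bo}, quasipositive.

The line can be replaced by any smooth irreducible curve. We use \textbf{positively braided} surfaces in $B^4$, the surfaces that Rudolph attaches to quasipositive braid words (see \S\ref{sec:top}). They are always assumed nonempty, but may be disconnected. We say that a surface in $B^4$ \textbf{consists of} $F$ and $F'$ if it is the disjoint union of a surface isotopic to $F$ and a surface isotopic to $F'$. The two are allowed to link each other.

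Let $M$ be a compact connected oriented surface with boundary. We say that $F$ \textbf{fits} in $M$ if, as an abstract surface, it embeds in the interior of $M$ so that every complementary region reaches $\partial M$. A pair $(F,F')$ \textbf{fits} in $M$ if $F\sqcup F'$ has such an embedding for which every complementary region is also adjacent to both $F$ and $F'$. We apply these terms to an algebraic curve by adding a boundary circle at each place at infinity. If $\partial M$ is connected, then $(F,F')$ fits in $M$ exactly when
\begin{equation}\label{eq:fit}
G(F)+G(F')\le \operatorname{genus}(M),\qquad\text{where } G(F)=\tfrac12\bigl(b_0(\partial F)-\chi(F)\bigr).
\end{equation}

\begin{thmx}\label{thm:curve}
Let $C\subset\cc^2$ be a smooth irreducible algebraic curve, and let $F,F'$ be positively braided surfaces.
\begin{enumerate}[label=\rm(\alph*)]
\item If $(F,F')$ fits in $C$, then there is a polynomial automorphism $\Phi$ such that $\Phi(C)\cap B^4$ consists of $F$ and $F'$. The converse holds if $C$ has one place at infinity.
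\item The surface $F$ is isotopic to a union of components of $\Phi(C)\cap B^4$, for some polynomial automorphism $\Phi$, if and only if $F$ fits in $C$. The other components can be taken to be unknotted disks, at most one for each place at infinity.
\end{enumerate}
\end{thmx}

Here and below, intersections with spheres are required to be transverse. Part (b) says that the maximum principle is the only obstruction. Instead of fixing a curve up to automorphism, one can prescribe the outer level freely.

\begin{thmx}\label{thm:outer}
Let $F,F',M$ be positively braided surfaces, with $M$ connected. If $(F,F')$ fits in $M$, then there are a smooth algebraic curve $\Sigma$ and radii $r<R$ such that $\Sigma_R$ is isotopic to $M$ and $\Sigma_r$ consists of $F$ and $F'$. The converse holds if $\partial M$ is connected.
\end{thmx}

For example, let $K$ and $J$ be quasipositive knots whose slice genera satisfy $g_*(K)\le g_*(J)$. This inequality is necessary for an algebraic cobordism from $K$ to $J$ \cite{km}. It is not sufficient, even if there is a smooth cobordism of the expected genus, as Borodzik and Tru\"ol showed in response to a question of Feller \cite{bt,feller}. By Theorem~\ref{thm:outer} and \eqref{eq:fit}, it becomes sufficient once a single unknot is added to $K$.

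Finally we return to part (A) of the problem. Hayden found curves for which $L_r$ and $L_R$ are knots of genera $2n+1$ and $n+1$. In fact $g(L_R)$ gives no bound on $g(L_r)$ unless it is zero.

\begin{thmx}\label{thm:genus}
Let $a,b\ge0$ be integers. There are a smooth algebraic curve and radii $r<R$ for which $L_r$ and $L_R$ are knots of Seifert genera $a$ and $b$ if and only if $b\ge1$ or $a=b=0$.
\end{thmx}

Section~\ref{sec:top} contains the combinatorial part of the argument. Its basic move is modeled on Hayden's, which trades a ribbon singularity for a new strand and a band. The new point is that this strand can be absorbed into a second component without changing the isotopy type of that component. Smooth results in a similar spirit go back to Kinoshita's theorem on $\theta$-curves \cite{kinoshita}; see also \cite[Remark~3.6]{aq}. In \S\ref{sec:alg} we realize the construction by H\'enon maps and the Anders\'en--Lempert theorem, and prove Theorems~\ref{thm:line}--\ref{thm:outer}. Theorem~\ref{thm:genus} is proved in \S\ref{sec:genus}.

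\begin{rem*}
We do not prescribe how $F$ and $F'$ link, so we do not classify the cross-sections of unknotted disks themselves. The linking cannot be arbitrary. If the link in Theorem~\ref{thm:line} were split, capping off the unknot would give a ribbon concordance from $K$ to the unknot, and $K$ would be trivial.
\end{rem*}

\section{The combinatorial construction}\label{sec:top}

\subsection{Systems of arcs}
Let $D$ be an oriented disk with a finite set $P$ of interior marked points. An \textbf{arc} is an embedded path, up to isotopy, that joins two marked points and misses the others. Let $\tau_a$ be the positive half twist about $a$. A \textbf{system} is a sequence of arcs $S=(a_1,\dots,a_m)$ in $(D,P)$. It amounts to a factorization $\tau_{a_1}\cdots\tau_{a_m}$ of a quasipositive braid into conjugates of the positive generators. The \textbf{pattern} of $S$ is the corresponding sequence of transpositions of $P$, and the \textbf{cycles} of $S$ are the cycles of their product.

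A system determines a positively braided surface $F_S\subset B^4$, made of a disk for each marked point and a band for each arc \cite{rudolph:braided}. Thus $\chi(F_S)=|P|-m$, the boundary circles of $F_S$ correspond to the cycles of $S$, and $F_S$ is connected exactly when the pattern generates the symmetric group.

Systems are \textbf{equivalent}, written $S\sim S'$, if they are related by orientation-preserving diffeomorphisms of marked disks and by the Hurwitz moves
\[
(\dots,a,b,\dots)\ \sim\ (\dots,\tau_a(b),a,\dots)\ \sim\ (\dots,b,\tau_b^{-1}(a),\dots).
\]
Cyclic permutation of the arcs is an equivalence: move $a_1$ to the end by the first move, then apply $\tau_{a_1}^{-1}$ to everything. We write $S_0\subset S$ if $S\sim(S_0,e_1,\dots,e_k)$ for some arcs $e_i$. Deleting any arcs from $S$ gives such an $S_0$, and the relation $\subset$ is transitive.

Suppose that a marked point $y$ is an endpoint of exactly one arc $s$ of a system $S^+$. Suppose also that there is a \textbf{tether}, meaning a path from $y$ to $\partial D$ that misses the other marked points and meets the arcs only at $y$. Then $S^+$ is a \textbf{stabilization} of the system obtained by erasing $y$ and $s$. We usually put $y$ in a collar of $\partial D$, with the old system inside the remaining disk. We write $S\preceq S'$ if $S'$ is obtained from $S$ by equivalences and stabilizations. In that case $F_S$ and $F_{S'}$ are isotopic in $B^4$ \cite{rudolph:braided}.

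\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If $S_0\subset S$ and $S_0\preceq S_0'$, then $S_0'\subset S'$ for some $S'$ with $S\preceq S'$.
\item If $S_0\subset S$ and $S\preceq S'$, then $S_0'\subset S'$ for some $S_0'$ with $S_0\preceq S_0'$.
\item If $S\preceq S'$ and $S^+$ is a stabilization of $S$, then $S^+\preceq S''$ for some stabilization $S''$ of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Half twists about old arcs are supported away from the tether. So the new arc of a stabilization can be brought to any position by Hurwitz moves that change only that arc, and the result is still a stabilization. It follows that equivalent systems have the same stabilizations up to equivalence, and it suffices to treat the case where $\preceq$ is one stabilization. For (a) and (b), write $S\sim(S_0,e_1,\dots,e_k)$ and use $(S_0,s)\subset(S_0,s,e_1,\dots,e_k)$. For (c), take stabilizations $(S,s)$ and $(S,s')$ whose new points lie at different places in the collar, with $s$ and $s'$ radial there. Then $(S,s,s')$ is a stabilization of both.
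\end{proof}

\subsection{Systems with two colors}
Now divide the marked points into a set $X$ of red points and a set $Y$ of blue points. An arc is red, blue or \textbf{mixed} according to its endpoints. A \textbf{bicolored system} is a system
\[
S=(a_1,\dots,a_m;\,g_1,\dots,g_k)
\]
in which each $a_i$ is red or blue, each $g_j$ is mixed, and every cycle of the \textbf{core} $(a_1,\dots,a_m)$ contains an endpoint of some $g_j$. Let $S_X$ be the system obtained by keeping only the red points and red arcs, and define $S_Y$ likewise. The surface of the core consists of $F_{S_X}$ and $F_{S_Y}$.

\begin{lemma}\label{lem:replace}
Let $c$ be a red arc of a bicolored system $S$, and let $c'$ be any arc in $(D,X)$ with the same endpoints. Then $S\preceq S'$ for a bicolored system $S'$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $S'_X$ is $S_X$ with $c$ replaced by $c'$;
\item $S'_Y$ is obtained from $S_Y$ by a sequence of stabilizations.
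\end{enumerate}
The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
A disk with two marked points contains only one arc. Hence $c$ and $c'$ become isotopic when all marked points but their endpoints are erased. A generic isotopy between them crosses the other red points finitely often, one at a time. We may therefore assume that $c$ and $c'$ are isotopic in $(D,X\setminus\{x\})$, where $x$ is a red point that is not an endpoint of $c$.

We first bring a mixed arc to $x$. A cyclic permutation followed by Hurwitz moves gives the \emph{rotation}
\[
(a_1,\dots,a_m;\,g_1,\dots,g_k)\sim\bigl(a_2,\dots,a_m,a_1;\,\tau_{a_1}^{-1}(g_1),\dots,\tau_{a_1}^{-1}(g_k)\bigr).
\]
The result is bicolored, because $\tau_{a_1}^{-1}$ preserves colors and carries the cycles of the old core to those of the new core. We may thus assume that $c=a_m$, and rotate back at the end of the proof. Rotating $m$ times restores the core and applies $(\tau_{a_1}\cdots\tau_{a_m})^{-1}$ to every mixed arc. The cycle of the core through $x$ contains an endpoint of a mixed arc, so by repeating this we can make $x$ itself such an endpoint. Let $g_j$ be the first mixed arc that ends at $x$, and let $y_0$ be its blue endpoint.

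Attach a collar to $D$, with a new blue point $y$ in it. Choose an arc $s$ that runs from $y$ radially into $D$ and then within $D$ to $x$, missing a fixed representative of $c'$. This is possible because the complement of $c'$ is connected. Stabilize by inserting $s$ just before $c$, and make the following Hurwitz moves:
\begin{align*}
(\dots,s,c,g_1,\dots,g_k)
&\sim(\dots,\tau_s(c),s,g_1,\dots,g_k)\\
&\sim(\dots,\tau_s(c),g_1,\dots,g_j,s',g_{j+1},\dots,g_k)\\
&\sim(\dots,\tau_s(c),s';\,\tau_{s'}^{-1}(g_1),\dots,\tau_{s'}^{-1}(g_j),g_{j+1},\dots,g_k).
\end{align*}
Here $s'=\tau_{g_j}^{-1}\cdots\tau_{g_1}^{-1}(s)$. Call the last system $S'$.

The arc $s'$ joins $y$ to $y_0$, so it is blue. The arc $\tau_s(c)$ has the same endpoints as $c$. The cycles of the new core are the old ones, with $y$ added to the cycle through $y_0$. The arcs after the semicolon are mixed and have their old endpoints, except that $y_0$ may have been replaced by $y$. Hence $S'$ is bicolored.

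The twists $\tau_{g_i}$ are supported in $D$, so the radial path from $y$ to the outer boundary meets $s'$ only at $y$. It also misses the old blue arcs, which are unchanged. This proves (ii).

For (i), take an isotopy in $D$ from $c$ to $c'$ relative to $X\setminus\{x\}$. It stays away from $y$. The twist $\tau_s$ fixes $c'$ and carries $(X\setminus\{x\})\cup\{y\}$ onto $X$. Applying $\tau_s$ to the isotopy therefore gives an isotopy from $\tau_s(c)$ to $c'$ relative to $X$. The other red arcs are unchanged.
\end{proof}

We combine the lemma with the following form of the Clebsch--Hurwitz theorem, due to Kluitmann \cite{kluitmann}: \emph{two sequences of transpositions that have the same length and the same product, and each generate the symmetric group, are related by Hurwitz moves.}

\begin{proposition}\label{prop:main}
Let $A,B,T$ be systems such that $F_T$ is connected and $(F_A,F_B)$ fits in $F_T$. Then there are systems $S_0\subset T'$ such that $T\preceq T'$ and $F_{S_0}$ consists of $F_A$ and $F_B$.
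\end{proposition}

\begin{proof}
We first build a model with the right pattern. Fix an embedding that shows $(F_A,F_B)$ fits. Let $W_i$ be the complementary regions. Say that $W_i$ has genus $h_i$, meets $F_A\sqcup F_B$ in $k_i$ circles, and contains $\ell_i\ge1$ circles of $\partial F_T$. A stabilization can lengthen any chosen cycle by one, so we may assume that each cycle of $A$ and $B$ is longer than every $\ell_i$.

Place $A$ and $B$ side by side, in red and blue. The $k_i$ cycles adjacent to $W_i$ include both colors, so they can be joined into a tree by $k_i-1$ mixed arcs. Appending these arcs for every $i$ gives a bicolored system $N_0$, which has one cycle for each $W_i$. Within the $i$th cycle, append $2h_i$ copies of one arc and then $\ell_i-1$ arcs that each split a cycle in two. Call the result $N$. Then $F_N$ is connected and has as many boundary circles as $F_T$. It also has the same Euler characteristic, because
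\[
-\chi(W_i)=(k_i-1)+2h_i+(\ell_i-1).
\]

We can lengthen any cycle of $N$ by a stabilization whose arc is placed first, giving the new point the color of the other endpoint. This stabilizes $A$ or $B$ and keeps $N_0$ bicolored. We can stabilize $T$ as well. We may therefore assume that the cycles of $N$ and $T$ have the same lengths. The two systems then have equally many points, and hence equally many arcs. By Kluitmann's theorem, $T$ is equivalent to a system with the same pattern as $N$. The initial segment corresponding to $N_0$ is a bicolored system $S\subset T$ such that $S_X$ and $S_Y$ have the patterns of $A$ and $B$.

Identify $(D,X)$ with the marked disk of $A$, respecting the patterns. Using Lemma~\ref{lem:replace}, replace the red arcs one at a time by the arcs of $A$. The red system becomes $A$, and the blue system undergoes some stabilizations. Its new pattern is the pattern of a system $B'$ obtained from $B$ by stabilizations, since we can stabilize $B$ at the corresponding points and positions. Now use Lemma~\ref{lem:replace} to replace the blue arcs by the arcs of $B'$. This changes the red system only by stabilizations.

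We arrive at a bicolored system $S'$ with $S\preceq S'$, $A\preceq S'_X$ and $B\preceq S'_Y$. By Lemma~\ref{lem:moves}(a), $S'\subset T'$ for some $T'$ with $T\preceq T'$. Take $S_0$ to be the core of $S'$.
\end{proof}

\section{Stabilizations and algebraic curves}\label{sec:alg}

\subsection{Braid monodromy and round balls}
Let $\Omega\subset\cc$ be a closed topological disk. Let $V$ be a smooth complex curve over $\Omega$, in coordinates $(z,w)$, on which $z$ is a finite branched covering. Assume that the critical points are simple, with distinct critical values in the interior of $\Omega$. Choose paths from a base point to the critical values, disjoint away from the base point. Along each path two points of the fiber collide, which determines a vanishing arc in the base fiber. These arcs form a system $S$, the \textbf{monodromy} of $V$ over $\Omega$. It is well defined up to equivalence, and every Hurwitz move is realized by a change of paths. If $\Omega=\{|z|\le\rho\}$, then after $w$ is multiplied by a sufficiently small constant, $V$ is transverse to $S^3_\rho$ and meets $B^4_\rho$ in a surface isotopic to $F_S$; see \cite{rudolph:alg,rudolph:braided}.

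\begin{lemma}[Rudolph \cite{rudolph:alg}, cf.\ Orevkov \cite{orevkov}]\label{lem:rudolph}
Every system is the monodromy of a smooth algebraic curve over some disk.
\end{lemma}

\begin{proof}
We recall an argument. Take one small disk $\Omega_i$, with center $z_i$, for each arc, and join these disks to a base point by disjoint paths. On the resulting compact set define a continuous family of monic polynomials in $w$ as follows. Over $\Omega_i$, use $w^2-(z-z_i)$ times a fixed polynomial with distinct large roots. Along the paths, move the roots by braids that carry the vanishing arcs to the given arcs. By Mergelyan's theorem the coefficients can be approximated by polynomials in $z$. The resulting curve has the required monodromy over a thin neighborhood of the compact set. Adding a small generic constant to its equation makes it smooth everywhere.
\end{proof}

To pass from an arbitrary disk $\Omega$ to a round ball without leaving the orbit of a curve under polynomial automorphisms, we use the following result. It is due to Anders\'en--Lempert and Forstneri\v c--Rosay \cite{al,fr}; this form is a case of \cite[Theorem~1.1]{fk}.

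\begin{approx*}
Let $U\subset\cc^2$ be a convex domain. Let $\Psi_t\colon U\to\cc^2$, $t\in[0,1]$, be a continuous family of injective holomorphic maps with Jacobian one and Runge images, with $\Psi_0$ the inclusion. Then $\Psi_1$ is a locally uniform limit of compositions of additive shears.
\end{approx*}

Replacing the entire functions in the shears by Taylor polynomials, we see that $\Psi_1$ is a locally uniform limit of polynomial automorphisms. The next lemma is a variant of Feller's realization lemma \cite[Lemma~6]{feller} in which the curve is given in advance. Volume-preserving maps are used to reshape a base disk in a related way in \cite{bkw}.

\begin{lemma}\label{lem:round}
Let $C$ be a smooth algebraic curve with monodromy $S$ over a disk $\Omega$, and let $S_0\subset S$. Then there are a polynomial automorphism $\Phi$ and radii $r<R$ such that, for $\Sigma=\Phi(C)$, the surfaces $\Sigma_r$ and $\Sigma_R$ are isotopic to $F_{S_0}$ and $F_S$.
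\end{lemma}

\begin{proof}
Choose paths in the interior of $\Omega$ that give the system $(S_0,e_1,\dots,e_k)$. Take a smooth disk $N\subset\operatorname{int}\Omega$ that contains the paths in its interior, except that the paths for $e_1,\dots,e_k$ end transversely on $\partial N$. After a $C^1$-small change through the same $k$ points, $\partial N$ is real analytic. A Riemann map $\psi$ from the unit disk to $N$ then extends univalently to some disk $\{|z|<1+2\eta\}$. For $\eta$ small, the monodromies of $C$ over $\psi(\{|z|\le1-\eta\})$ and $\psi(\{|z|\le1+\eta\})$ are $S_0$ and $S$. Put $r=1-\eta$ and $R=1+\eta$, and define
\[
\Psi(z,w)=\bigl(\psi(z),\,w/\psi'(z)\bigr)\quad\text{on } U=\{|z|<1+2\eta\}\times\cc .
\]
The curve $\Psi^{-1}(C)$ has monodromies $S_0$ and $S$ over the round disks of radii $r$ and $R$. So for $\Lambda(z,w)=(z,\kappa w)$ with $\kappa>0$ small, the curve $\Lambda\Psi^{-1}(C)$ meets $B^4_r$ and $B^4_R$ in the required surfaces.

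The map $\Psi$ is injective, has Jacobian one, and has Runge image, namely a simply connected plane domain times $\cc$. The same is true with any univalent function in place of $\psi$. Moreover $\psi$ is joined to the identity through univalent functions: translate it, pass through $(\psi(tz)-\psi(0))/t$ to a linear map, and then move the slope to $1$. Hence $\Psi$ can be approximated by polynomial automorphisms $\Psi'$, uniformly near the compact set $\Lambda^{-1}(B^4_R)$. Let $f$ be a reduced equation of $C$. Then $f\circ\Psi'\circ\Lambda^{-1}$ is $C^\infty$-close to $f\circ\Psi\circ\Lambda^{-1}$ on $B^4_R$. By transversality, $\Phi=\Lambda\circ(\Psi')^{-1}$ has the required property when the approximation is close enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Apply Proposition~\ref{prop:main} to systems representing $F,F',M$. Realize $T'$ by Lemma~\ref{lem:rudolph}, and apply Lemma~\ref{lem:round} to $S_0\subset T'$.

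For the converse, the function $|z|^2+|w|^2$ is subharmonic on $\Sigma$, so every component of $\Sigma_R\setminus\Sigma_r$ reaches $L_R$. If $L_R$ is connected, there is only one such component, and it is adjacent to both $F$ and $F'$.
\end{proof}

\subsection{Construction of polynomial automorphisms}
Say that a smooth algebraic curve $C=\{f=0\}$ of degree $n$ is in \textbf{general position} if $f$ contains the monomial $w^n$ and the critical points of $z|_C$ are simple, with distinct critical values. A generic linear change of coordinates achieves this. Let $S(C)$ be the monodromy over a disk containing all the critical values. The interior of $F_{S(C)}$ is diffeomorphic to $C$.

Proposition~\ref{prop:main} calls for stabilizations along arbitrary arcs. The next lemma shows that a quadratic H\'enon map supplies any one of them, followed by further stabilizations. Doubling a braid monodromy is an established technique; see Kulikov \cite{kulikov} and Suciu \cite{suciu}. The latter also shows that the new bands are insensitive to braiding both halves of the fiber at once, and a symmetry of that kind drives our proof.

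\begin{lemma}\label{lem:double}
Let $C$ be in general position, and let $S^+$ be any stabilization of $S(C)$. Then there is a polynomial automorphism $H$ such that $H(C)$ is in general position and $S^+\preceq S(H(C))$.
\end{lemma}

\begin{proof}
Let $S=S(C)$ have $n$ points and $m$ arcs. After an affine change of $z$, the critical values lie in $\{|z-3|<1\}$. Over $\{|z|<2\}$ the curve is then a union of $n$ disjoint graphs $w=w_i(z)$. For small $\epsilon>0$ put
\[
H(z,w)=(u,v)=(z^2+\epsilon w,\ z),\qquad C'=H(C).
\]
The equation $f\bigl(v,(u-v^2)/\epsilon\bigr)$ of $C'$ has degree $2n$ and contains $v^{2n}$. Since $\chi(C')=\chi(C)=n-m$, the function $u$ has $m+n$ critical points on $C'$, counted with multiplicity. We will find all of them over the disks
\[
\Omega_0=\{|u|\le1\},\qquad \Omega_1=\{\zeta^2:\zeta\in E\},\quad\text{where } E=\{|\zeta-3|\le2\}.
\]
These meet only at $u=1$, which we take as base point. In the fiber over it, let $D_\pm=\{|v\mp1|\le\frac12\}$.

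\emph{Over $\Omega_1$.} For $\zeta\in\pm E$, substitute $u=\zeta^2$ and $v=\zeta-\epsilon\xi/(2\zeta)$. The equation of $C'$ becomes
\[
f\Bigl(\zeta-\frac{\epsilon\xi}{2\zeta},\ \xi-\frac{\epsilon\xi^2}{4\zeta^2}\Bigr)=0,
\]
which tends to $f(\zeta,\xi)=0$ on compact sets as $\epsilon\to0$. So the $2n$ sheets of $C'$ form two clusters, near $v=\pm\sqrt u$. After an affine rescaling of the fibers, these are small perturbations of $C$ over $E$ and over $-E$. The second cluster is unbranched. Thus $C'$ has $m$ simple critical points over $\Omega_1$, with distinct values, and its monodromy there is a copy of $S$ lying in $D_+$.

\emph{Over $\Omega_0$.} Here $C'$ is the union of the $n$ disjoint curves $u=v^2+\epsilon w_i(v)$. Each is a double cover with one critical value, equal to $\epsilon w_i(0)+O(\epsilon^2)$. These values are distinct, so $C'$ is in general position.

Deform the curves through $u=v^2+\epsilon w_i(tv)$, with $t$ going from $1$ to $0$, to parabolas $u=v^2+c_i$. Then move the numbers $c_i$ within $\{|c|<\frac14\}$, keeping them distinct, until they are real. Relabel so that $c_1>\dots>c_n$. Throughout, the curves remain disjoint and their critical values remain distinct. The fiber over $u=1$ moves by an isotopy supported in $D_+\cup D_-$, and ends at the points $\pm r_i$, where $r_i=\sqrt{1-c_i}$. Let $h$ be the final map of this isotopy. Applying $h$ to the whole monodromy of $C'$ gives
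\begin{equation}\label{eq:double}
S(C')\sim\bigl(h(S),\,\Theta\bigr),
\end{equation}
where $\Theta$ is the monodromy of the real parabolas. We are free to insert any loop into the motion of the $c_i$. Since $c\mapsto\sqrt{1-c}$ embeds $\{|c|<\frac14\}$ in $D_+$, this changes $h|_{D_+}$ by an arbitrary braid. The restriction $h|_{D_-}$ changes too, but it has no effect on the arcs of $S$. So \eqref{eq:double} holds for \emph{every} identification $h$ of the marked disk of $S$ with $(D_+,\{r_1,\dots,r_n\})$.

\emph{The system $\Theta$.} Join $1$ to each $c_i$ through the upper half of $\Omega_0$, and let $\theta_i$ be the vanishing arc, which joins $-r_i$ to $r_i$. For $\operatorname{Im}u>0$ the fiber consists of the points $\pm v_i$, where $v_i=\sqrt{u-c_i}$ is the principal root. We have $0<\re v_1<\dots<\re v_n$, because $\re\sqrt{u-c}$ is strictly decreasing in the real variable $c$. The fibers along each path can therefore be identified by maps that take vertical lines to vertical lines. Near $u=c_i$ the vanishing arc is the short segment $[-v_i,v_i]$. It follows that the interior of $\theta_i$ lies in the strip $\{|\re v|<r_i\}$. In particular, $\theta_1$ is the segment $[-r_1,r_1]$.

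Now $\theta_n$ is the only arc in \eqref{eq:double} that ends at $-r_n$, and the ray $(-\infty,-r_n]$ is a tether. After erasing $-r_n$ and $\theta_n$, the same is true of $-r_{n-1}$, and so on. Hence $(h(S),\theta_1)\preceq S(C')$ for every $h$. The braid group of $D_+$ acts transitively on isotopy classes of paths from a fixed boundary point to a marked point. So $h$ can be chosen with $(h(S),\theta_1)\sim S^+$.
\end{proof}

\begin{corollary}\label{cor:cofinal}
If $C$ is in general position and $S(C)\preceq T'$, then there is a polynomial automorphism $H$ such that $H(C)$ is in general position and $T'\preceq S(H(C))$.
\end{corollary}

\begin{proof}
We induct on the number of stabilizations. Suppose that $T'$ is equivalent to a stabilization of $T''$, and that $T''\preceq S(C_1)$ for some image $C_1$ of $C$ in general position. By Lemma~\ref{lem:moves}(c), $T'\preceq S^+$ for some stabilization $S^+$ of $S(C_1)$. Apply Lemma~\ref{lem:double} to $C_1$ and $S^+$.
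\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Put $C$ in general position and suppose that $(F,F')$ fits in $C$. Proposition~\ref{prop:main} gives $S_0\subset T'$ such that $S(C)\preceq T'$ and $F_{S_0}$ consists of $F$ and $F'$. Corollary~\ref{cor:cofinal} gives an image $C'$ of $C$ under a polynomial automorphism with $T'\preceq S(C')$. By Lemma~\ref{lem:moves}(b), $S_0\preceq S_0'\subset S(C')$ for some $S_0'$. Lemma~\ref{lem:round} now yields an image $\Sigma$ of $C$ under a polynomial automorphism, and radii $r<R$, such that
\begin{equation}\label{eq:final}
\Sigma_r\text{ consists of $F$ and $F'$,}\qquad \Sigma_R\text{ is isotopic to }F_{S(C)}.
\end{equation}
Rescaling so that $r=1$ proves the first assertion of (a).

If $F$ fits in $C$, place one disk in each complementary region. There is at most one region for each place at infinity. Let $F'$ be the surface of the system with one marked point for each of these disks and no arcs. Then $(F,F')$ fits in $C$, which proves sufficiency in (b).

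Conversely, suppose that $F$ is a union of components of $\Phi(C)\cap B^4$. On $\Phi(C)$, the function $|z|^2+|w|^2$ equals $1$ along $\partial F$ and exceeds $1$ just outside $F$. By the maximum principle, no component of $\Phi(C)\setminus F$ is bounded. This proves necessity in (b). When $C$ has one place at infinity, the same argument shows that $\Phi(C)\setminus B^4$ is connected, which gives the converse in (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $L$ and $L'$ be nonempty quasipositive slice links, bounding positively braided surfaces $F$ and $F'$. Such surfaces maximize the Euler characteristic among smooth oriented surfaces in $B^4$ with the same boundary and no closed components \cite{km,rudolph:slice}. So $F$ and $F'$ are unions of disks, and $(F,F')$ fits in the line $C=\{w=0\}$. The system $S(C)$ has one point and no arcs, and $F_{S(C)}$ is a flat disk. The theorem follows from \eqref{eq:final}.
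\end{proof}

\section{Cross-sections of large Seifert genus}\label{sec:genus}

In this section we write systems as words in the braid group. Recall the embedded bands
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}.
\]
A word of length $N$ in the $\sigma_{i,j}^{\pm1}\in B_n$ gives a Seifert surface of Euler characteristic $n-N$ for its closure \cite{rudolph:braided}. If all letters are positive, this surface maximizes the Euler characteristic \cite{rudolph:slice}.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
If $b=0$, then $\Sigma_R$ is a disk by \cite{km}, so the part of $\Sigma$ between the two spheres gives a ribbon concordance from $L_r$ to the unknot. Then $a=0$ by \cite{gordon}. If $a\le b$, apply Lemmas~\ref{lem:rudolph} and \ref{lem:round} to $\sigma_1^{2a+1}\subset\sigma_1^{2b+1}$. It remains to treat $a\ge2$ and $b\ge1$.

In $B_4$ put $\lambda=\sigma_{1,3}$, $\mu=\sigma_{2,4}$ and $u_j=\lambda^j\sigma_2\lambda^{-j}$. For $j\ge1$ consider the systems
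\begin{align*}
\beta_j&=u_j\cdot(\mu^{-1}\sigma_1\mu)\cdot(\mu^{-1}\sigma_2\mu),\\
\gamma_j&=u_j\cdot u_{j+2}\cdot\mu\cdot(\mu^{-1}\sigma_1\mu)\cdot(\mu^{-1}\sigma_2\mu).
\end{align*}
Then $\beta_j\subset\gamma_j\sigma_1^{2b-2}$. We show that the closures are knots of genera $j+1$ and $b$. Lemmas~\ref{lem:rudolph} and \ref{lem:round}, with $j=a-1$, then finish the proof.

Conjugation by $\sigma_1\sigma_2$ takes $(\sigma_1,\sigma_2)$ to $(\sigma_2,\lambda)$. So $(\sigma_2\lambda^2)^2$ is the full twist $\Delta^2$, which is central in $B_3$. Hence $u_ju_{j+2}=\Delta^2\lambda^{-4}$ for every integer $j$. We may compute this product with $j=-1$, using $\sigma_1\sigma_2=\lambda\sigma_1=\sigma_2\lambda$. This gives $u_{-1}=\sigma_1$ and, as braids,
\[
\gamma_j=u_{-1}u_1\,\sigma_1\sigma_2\,\mu=\sigma_1\,\sigma_{1,3}\,\sigma_2\,\sigma_1\,\sigma_{2,4}.
\]
The permutation is that of $\sigma_1\sigma_2\mu$, which is a $4$-cycle. Thus $\gamma_j\sigma_1^{2b-2}$ is a positive word of length $2b+3$ in embedded bands, and its closure is a knot of genus $b$.

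The transpositions of $\beta_j$ are $(1\,2)$ or $(2\,3)$, then $(1\,4)$ and $(3\,4)$. They form a tree, so the closure is a knot $K_j$. The word $\lambda^j\sigma_2\lambda^{-j}\mu^{-1}\sigma_1\sigma_2\mu$ for $\beta_j$ has length $2j+5$, whence $g(K_j)\le j+1$.

For the reverse inequality we compute the Alexander polynomial. The reduced Burau representation has a basis $e_1,e_2,e_3$ in which $\sigma_i(v)=v+e_i^*(v)\,e_i$. The linear forms $e_i^*$ are given by
\[
Q=\bigl(e_i^*(e_k)\bigr)_{i,k}=\begin{pmatrix}-1-t&1&0\\ t&-1-t&1\\ 0&t&-1-t\end{pmatrix},\qquad \det Q=-(1+t+t^2+t^3).
\]
For $p=\sum p_i(t)e_i$, put $p^*=\sum p_i(t^{-1})e_i^*$. One checks on generators that $(hp)^*=p^*h^{-1}$ for every braid $h$; this is Squier's unitarity \cite{squier}. So $h\sigma_ih^{-1}$ acts as $v\mapsto v+p^*(v)\,p$ with $p=he_i$, and its inverse acts as $v\mapsto v+t^{-1}p^*(v)\,p$. The vectors $p$ for $\lambda$ and $\mu$ are $e_1+e_2$ and $e_2+e_3$. Those for the three factors of $\beta_j$ are therefore
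\[
c\,e_1+(1+c)\,e_2,\qquad e_1+e_2+e_3,\qquad (1-t^{-1})\,e_2-t^{-1}e_3,
\]
where $c=\sum_{i=1}^j(-t)^i$. Let $Z(t)$ be the matrix with these columns. Then
\[
\det Z=t^{-1}q_j(t),\qquad q_j(t)=1+(1-t)\,c,
\]
and $q_j$ is a polynomial of degree $j+1$ with constant term $1$.

Expanding the product of the three factors shows that the Burau matrix of $\beta_j$ is $I+Z(t)\,Y\,Z(t^{-1})^{\mathsf T}Q$, where $Y$ is triangular with ones on the diagonal. By Burau's formula \cite[Theorem~3.11]{birman}, up to units,
\[
\Delta_{K_j}(t)=\frac{\det(I-\beta_j)}{1+t+t^2+t^3}=q_j(t)\,q_j(t^{-1}).
\]
This has breadth $2(j+1)$, so $g(K_j)\ge j+1$.
\end{proof}

\begin{thebibliography}{BKW10}

\bibitem[AL92]{al} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\cc^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem[AQ26]{aq} R.~Appenzeller and J.~P.~Quintanilha, \emph{Genus-zero links with prescribed knots as components}, arXiv:2607.12729.

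\bibitem[BKW10]{bkw} S.~Baader, F.~Kutzschebauch and E.~F.~Wold, \emph{Knotted holomorphic discs in $\cc^2$}, J. Reine Angew. Math. 648 (2010); arXiv:0808.0791.

\bibitem[Bir74]{birman} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem[BO01]{bo} M.~Boileau and S.~Orevkov, \emph{Quasipositivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris 332 (2001), 825--830.

\bibitem[BT25]{bt} M.~Borodzik and P.~Tru\"ol, \emph{Non-complex cobordisms between quasipositive knots}, arXiv:2504.04894.

\bibitem[Fel16]{feller} P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. 24 (2016); arXiv:1501.00483.

\bibitem[FK22]{fk} F.~Forstneri\v c and F.~Kutzschebauch, \emph{The first thirty years of Anders\'en--Lempert theory}, Anal. Math. 48 (2022); arXiv:2111.08802.

\bibitem[FR93]{fr} F.~Forstneri\v c and J.-P.~Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\cc^n$}, Invent. Math. 112 (1993), 323--349; erratum, 118 (1994), 573--574.

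\bibitem[Gor81]{gordon} C.~McA.~Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem[Hay19]{hayden} K.~Hayden, \emph{Cross-sections of unknotted ribbon disks and algebraic curves}, Compos. Math. 155 (2019); arXiv:1801.05415.

\bibitem[Kin87]{kinoshita} S.~Kinoshita, \emph{On $\theta_n$-curves in $\mathbb R^3$ and their constituent knots}, in Topology and Computer Science, Kinokuniya, 1987, 211--216.

\bibitem[Kir97]{kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology, AMS/IP Stud. Adv. Math. 2.2, 1997.

\bibitem[Klu88]{kluitmann} P.~Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in Braids, Contemp. Math. 78 (1988), 299--325.

\bibitem[KM93]{km} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology 32 (1993), 773--826.

\bibitem[Kul04]{kulikov} Vik.~S.~Kulikov, \emph{A factorization formula for the full twist of double the number of strings}, Izv. Math. 68 (2004).

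\bibitem[Ore96]{orevkov} S.~Yu.~Orevkov, \emph{Rudolph diagrams and analytic realization of the Vitushkin covering}, Math. Notes 60 (1996).

\bibitem[Rud83a]{rudolph:alg} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983), 191--202.

\bibitem[Rud83b]{rudolph:braided} L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. 58 (1983), 1--37.

\bibitem[Rud93]{rudolph:slice} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. 29 (1993), 51--59.

\bibitem[Squ84]{squier} C.~C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984), 199--202.

\bibitem[Suc26]{suciu} A.~I.~Suciu, \emph{Twisted pencils of quartics, braid monodromy factorizations, and non-Hopfian Hurwitz curves}, arXiv:2611.11092.

\end{thebibliography}

\end{document}
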